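\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Almost no traces come from functions of least gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every bounded Lipschitz domain in $\R^n$, $n\ge2$, the traces of functions of least gradient form a Haar null set in $L^p$ for $1\le p\le\infty$. For $p<\infty$, almost every datum is missed at almost every boundary point by every minimizer of the relaxed problem. Moreover, adding one fixed characteristic function makes every bounded solvable datum unsolvable. These results extend to convex integrands of linear growth. For smooth domains we also determine the Baire category of the set of least gradient traces.
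\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain and let $T:BV(\Omega)\to L^1(\dO)$ be the trace operator. Sternberg, Williams and Ziemer \cite{SWZ} proved that the least gradient problem
\begin{equation}\label{lgp}
\min\Big\{\int_\Omega|Du|:\ u\in BV(\Omega),\ Tu=f\Big\}
\end{equation}
is solvable for all continuous $f$ if $\dO$ has non-negative mean curvature and is nowhere locally area minimizing. Under suitable convexity assumptions, G\'orny extended this to $BV$ data in the plane \cite{G1} and to almost everywhere continuous data \cite{G2}. Meyer \cite{Me} treated $BV$ data and $W^{s,p}$ data, $sp\ge2$, in all dimensions.

On the other hand, Spradlin and Tamasan \cite{ST} found a fat Cantor set on the circle for whose characteristic function \eqref{lgp} has no solution in the disk. Dos Santos \cite{DS} obtained such a datum for every bounded planar $C^2$ domain, and G\'orny \cite{G3} studied anisotropic examples. Kline \cite{K} showed that a sum of two solvable data can be unsolvable. For the non-parametric area functional, an unattained datum had been found earlier by Baldo and Modica \cite{BM}. Each of these results concerns specially constructed data. We ask how common the failure is, and we show that it is the rule, whatever the domain and the dimension.

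Our method applies to more general energies. Let $F:\overline\Omega\times\R^n\to[0,\infty)$ be continuous, and convex in its second variable. Assume that the limit
\[
\varphi(x,\xi)=\lim_{t\to\infty}F(x,t\xi)/t
\]
is finite, positive and uniform for $x\in\overline\Omega$, $|\xi|=1$. Write $\mu$ for $\mathcal H^{n-1}$ on $\dO$, $\nu$ for the outer normal, and $L^p$ for $L^p(\dO,\mu)$. For $u\in BV(\Omega)$ and $f\in L^1$ put
\begin{align*}
\mathcal F(u)&=\int_\Omega F(x,\nabla u)\,dx+\int_\Omega\varphi\Big(x,\frac{dD^su}{d|D^su|}\Big)\,d|D^su|,\\
J_f(u)&=\mathcal F(u)+\int_{\dO}\varphi\big(x,(f-Tu)\nu\big)\,d\mu .
\end{align*}
Let $\cT$ be the set of $f\in L^1$ for which $\mathcal F$ has a minimizer among the functions with trace $f$. When $F=|\xi|$, this is the set of traces of functions of least gradient. Let $\cS(f)$ be the set of minimizers of the relaxed functional $J_f$ (see \cite{MRS} for $F=|\xi|$). It is never empty, and $f\in\cT$ exactly when some $u\in\cS(f)$ has trace $f$.

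A subset of a Banach space is \emph{Haar null} if it lies in a Borel set all of whose translates are null for one Radon probability measure \cite{C,HSY}. This is the usual substitute for Lebesgue measure zero in infinite dimensions. Our first two theorems hold for every $\Omega$ and $F$ as above.

\begin{theorem}\label{thm1}
There is a Borel set $A\subset\dO$ such that
\begin{equation}\label{distance}
\dist_{L^\infty}(f+t\chi_A,\ \cT\cap L^\infty)=\frac{|t|}{2}
\qquad\text{for all } f\in\cT\cap L^\infty,\ t\in\R .
\end{equation}
In particular, $\cT\cap L^\infty$ is nowhere dense and Haar null in $L^\infty$.
\end{theorem}

The distance in \eqref{distance} is the largest possible, since $f+t/2\in\cT$. The case $F=|\xi|$, $f=0$ already contains the non-existence theorems of \cite{ST,DS}.

\begin{theorem}\label{thm2}
Let $\mathcal N$ be the set of $f\in L^1$ such that
\[
Tu\ne f\quad\mu\text{-almost everywhere, for every } u\in\cS(f).
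\]
Then $L^p\setminus\mathcal N$ is Haar null in $L^p$ for $1\le p<\infty$, and $L^\infty\setminus\mathcal N$ is meager in $L^\infty$. In particular, $\cT\cap L^p$ is Haar null in $L^p$.
\end{theorem}

One might now expect $\cT\cap L^p$ to be meager for finite $p$ as well. This is false in the disk. For problem \eqref{lgp} in smooth domains we can say exactly when it is true. Let $H$ be the mean curvature of $\dO$, with the sign that makes it positive for a ball.

\begin{theorem}\label{thm3}
Let $F=|\xi|$, let $\dO$ be of class $C^\infty$, and let $1\le p<\infty$. If
\begin{equation}\label{curv}
H\ge0\text{ on }\dO\text{ and, in case }n=2,\ \dO\text{ contains no line segment},
\end{equation}
then $\cT\cap L^p$ is residual in $L^p$. Otherwise it is nowhere dense in $L^p$.
\end{theorem}

Two residual sets intersect. So under \eqref{curv}, every $L^p$ function is the sum, and also the difference, of two least gradient traces in $L^p$. In particular, the boundedness of $f$ in Theorem~\ref{thm1} cannot be weakened to $f\in L^p$ for any finite $p$. For $n\ge3$, condition \eqref{curv} allows flat faces, although some continuous data are then unsolvable \cite{SWZ}. We do not determine the category for finite $p$ in non-smooth domains.

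Theorems~\ref{thm1} and~\ref{thm2} cover the area integrand $\sqrt{1+|\xi|^2}$. They also cover the integrands $a(x)|\xi|$ of conductivity imaging, for every positive weight $a\in C(\overline\Omega)$.

\section{Proof of Theorem~\ref{thm1}}

The idea is that near $\dO$ a minimizer moves almost monotonically toward its datum, since any detour costs energy. By compactness, this motion can be recorded by functions taken from finite lists that do not depend on the datum (Lemma~\ref{key}). We then construct a set $A$ that forces more changes of direction than two bounded monotone motions can produce.

We use the following standard facts. The first two follow from Reshetnyak's theorems \cite[Theorems 2.38, 2.39]{AFP} and strict approximation with prescribed boundary values \cite{S}; see also \cite[Section 3]{Me}.
\begin{itemize}
\item[(R1)] The sublevel sets of $J_f$ are compact in $L^1(\Omega)$. Thus $\cS(f)\neq\varnothing$. Also $\|u\|_{BV}\le C(1+\|f\|_1)$ for $u\in\cS(f)$.
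\item[(R2)] $\min J_f=\inf\{\mathcal F(u):Tu=f\}$.
\item[(R3)] If $f_j\to f$ in $L^1$ and $u_j\in\cS(f_j)$, then $\min J_{f_j}\to\min J_f$, and a subsequence of $(u_j)$ converges in $L^1(\Omega)$ to an element of $\cS(f)$.
\end{itemize}
The third follows from (R1) and the bound $|J_f-J_h|\le C\|f-h\|_1$.

Let $d(x)=\dist(x,\dO)$ and $\Omega_\rho=\{x\in\Omega:d(x)<\rho\}$. Let $\tau_M(s)=\max(-M,\min(s,M))$. We write $[s,t]$ for the closed interval with endpoints $s$ and $t$, in either order. Our assumptions give constants $\lambda,\Lambda>0$, and $C_\delta$ for each $\delta>0$, such that
\begin{equation}\label{growth}
\lambda|\xi|\le\varphi(x,\xi)\le\Lambda|\xi|,\qquad |F(x,\xi)-\varphi(x,\xi)|\le\delta|\xi|+C_\delta .
\end{equation}
Let $\varphi(Dw)$ denote the measure $\varphi(x,dDw/d|Dw|)\,|Dw|$, and put
\[
\cB(v)=\int_{\dO}\varphi(x,v\nu)\,d\mu,\qquad I_h(w)=\varphi(Dw)(\Omega)+\cB(h-Tw).
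\]
Then $J_h(w)=I_h(w)+\int_\Omega(F-\varphi)(x,\nabla w)\,dx$. Both $\cB$ and $(h,w)\mapsto I_h(w)$ are subadditive. If $\psi:\R\to\R$ is non-decreasing and $1$-Lipschitz, then
\begin{equation}\label{split}
\begin{aligned}
\varphi(Dw)&=\varphi(D\psi(w))+\varphi(D(w-\psi(w))),\\
I_h(w)&=I_{\psi(h)}(\psi(w))+I_{h-\psi(h)}(w-\psi(w)).
\end{aligned}
\end{equation}
Indeed, the coarea formula gives $|Dw|=|D\psi(w)|+|D(w-\psi(w))|$, so both parts of $Dw$ have the direction of $Dw$. Likewise, the two parts of $h-Tw$ never have opposite signs.

\begin{lemma}\label{key}
For any positive numbers $\eps_1,\eps_2,\dots$ there are finite sets $V_1,V_2,\dots$ of simple Borel functions on $\dO$ with the following property. Let $h\in L^1$, let $u\in\cS(h)$, and let $M\ge|Du|(\Omega)$ be a positive integer. Then there are $v_k\in V_k$, $k\ge M$, such that $|v_k|\le M$, $v_k\to\tau_M(Tu)$ in $L^1$, and
\begin{equation}\label{mono}
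\int_{\dO}\dist\big(v_{k+1},[v_k,h]\big)\,d\mu\le\eps_k\qquad(k\ge M).
\end{equation}
\end{lemma}

\begin{proof}
Fix $M$, and let $\delta_k\in(0,1]$ decrease to $0$. Constants implied by $O(\cdot)$ depend only on $M$, $\lambda$ and $\Lambda$. The set
\[
\mathcal K=\{w\in BV(\Omega):|w|\le M,\ |Dw|(\Omega)\le M\}
\]
is compact in $L^1(\Omega)$. We define finite sets $W_k\subset\mathcal K$ inductively. For each $w\in\mathcal K$, choose first $\rho=\rho_k(w)\in(0,\delta_k]$ and then $r=r_k(w)>0$ so small that
\begin{equation}\label{choice}
|Dw|(\Omega_{2\rho})\le\delta_k,\quad C_{\delta_k}|\Omega_{2\rho}|\le\delta_k,\quad r\le\delta_k\rho,\quad C(\delta_k,\rho)\,r\le\delta_k .
\end{equation}
Here $C(\delta,\rho)$ is the constant of Lemma~\ref{traceineq} in the Appendix. If $k>1$, require also $\rho\le\min_{W_{k-1}}\rho_{k-1}$ and $r\le\min_{W_{k-1}}r_{k-1}$. Finitely many of the open $L^1(\Omega)$-balls with center $w$ and radius $r_k(w)$ cover $\mathcal K$. Let $W_k$ be the set of their centers.

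Given $h$ and $u$ as in the statement, put $\bar u=\tau_M(u)\in\mathcal K$ and $\bar h=\tau_M(h)$. Pick $w_k\in W_k$ whose ball contains $\bar u$. The numbers $\rho_k=\rho_k(w_k)$ and $r_k=r_k(w_k)$ are non-increasing in $k$. Define
\[
\zeta_k=\min\big(1,(2-d/\rho_k)^+\big),\quad u_k=(1-\zeta_k)\bar u+\zeta_kw_k,\quad m_k=\varphi(D\bar u)(\Omega_{\rho_k}).
\]
Then $Tu_k=Tw_k$ and $\|u_k-\bar u\|_{L^1(\Omega)}\le r_k$. By \eqref{choice},
\begin{equation}\label{glue}
\big|Du_k-(1-\zeta_k)D\bar u\big|(\Omega)\le|Dw_k|(\Omega_{2\rho_k})+r_k/\rho_k\le2\delta_k .
\end{equation}

We derive three inequalities. First, the function $U=u_k+(u-\bar u)$ agrees with $u$ outside $\Omega_{2\rho_k}$, and $|DU|(\Omega)\le2M+2$. So $J_h(u)\le J_h(U)$, together with \eqref{growth} and \eqref{choice}, gives
\[
I_h(u)\le I_h(U)+O(\delta_k)\le I_{\bar h}(u_k)+I_{h-\bar h}(u-\bar u)+O(\delta_k).
\]
By \eqref{split}, this means $I_{\bar h}(\bar u)\le I_{\bar h}(u_k)+O(\delta_k)$. Since $\zeta_k=1$ on $\Omega_{\rho_k}$, \eqref{glue} yields
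\begin{equation}\label{one}
m_k+\cB(\bar h-T\bar u)\le\cB(\bar h-Tw_k)+O(\delta_k).
\end{equation}
Second, Lemma~\ref{traceineq} with parameters $\delta_k,\rho_k$, applied to $\bar u-w_k$, gives
\begin{equation}\label{two}
\cB(T\bar u-Tw_k)\le m_k+O(\delta_k).
\end{equation}
As $m_k\to0$, this shows that $Tw_k\to T\bar u=\tau_M(Tu)$ in $L^1$. Third, apply that lemma with the same parameters to $u_{k+1}-w_k$, whose $L^1(\Omega)$ norm is at most $2r_k$. Using \eqref{glue} for $k+1$, we get
\begin{equation}\label{three}
\begin{aligned}
\cB(Tw_{k+1}-Tw_k)&\le\int_{\Omega_{\rho_k}}(1-\zeta_{k+1})\,d\varphi(D\bar u)+O(\delta_k)\\
&\le m_k-m_{k+1}+O(\delta_k).
\end{aligned}
\end{equation}

Add \eqref{one}, \eqref{three}, and \eqref{two} for $k+1$. By subadditivity of $\cB$,
\[
\cB(Tw_{k+1}-Tw_k)+\cB(\bar h-Tw_{k+1})-\cB(\bar h-Tw_k)\le O(\delta_k).
\]
For real $s$ we have $\varphi(x,s\nu)=c(x)|s|+c'(x)s$ with $c\ge\lambda$. For real $y,y',z$ we have
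\[
|y'-y|+|z-y'|-|z-y|=2\dist(y',[y,z]).
\]
Since $[Tw_k,\bar h]\subset[Tw_k,h]$, it follows that
\[
\int_{\dO}\dist\big(Tw_{k+1},[Tw_k,h]\big)\,d\mu=O(\delta_k).
\]
Now replace each $Tw$, $w\in W_k$, by a simple function bounded by $M$ and within $\delta_k$ of it in $L^1$. The last estimate persists, because $\dist(y',[y,z])$ is $1$-Lipschitz in $y$ and in $y'$. For each $M$, take the $\delta_k$ so small that this estimate implies \eqref{mono}. Finally, let $V_k$ consist of the simple functions obtained at stage $k$ for $M=1,\dots,k$.
\end{proof}

We now define $A$. Apply Lemma~\ref{key} with $\eps_k=2^{-k^2}$, and let $\mathcal P_k$ be the finite partition of $\dO$ generated by the functions in $V_1\cup\dots\cup V_k$. Since $n\ge2$, the measure $\mu$ has no atoms. So in each cell $Q\in\mathcal P_k$ we can choose disjoint Borel sets $Q^+,Q^-$ of measure $4^{-k}\mu(Q)$; call them sets of generation $k$. Almost every point belongs to sets of only finitely many generations. Put such a point in $A$ if it belongs to at least one of these sets and the last one has the form $Q^+$.

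The sets of generations after $k$ occupy at most $\frac23 4^{-k}\mu(Q)$ of a cell $Q\in\mathcal P_k$. Hence, for every union $E$ of cells of $\mathcal P_k$,
\begin{equation}\label{thick}
\mu(E\cap A)\ge4^{-k-1}\mu(E),\qquad\mu(E\setminus A)\ge4^{-k-1}\mu(E).
\end{equation}

\begin{lemma}\label{cone}
There are no $f,f'\in\cT\cap L^\infty$ and $b>0$ such that $f-f'\ge b$ a.e.\ on $A$ and $f-f'\le-b$ a.e.\ on $\dO\setminus A$.
\end{lemma}

\begin{proof}
Call a sequence $c_k\ge0$ \emph{negligible} if $C^kc_k\to0$ for every $C>0$. This property is preserved by finite sums, by multiplication by $4^k$, and by passing to the tails $\sum_{j\ge k}c_j$.

Suppose that $f,f',b$ exist. Apply Lemma~\ref{key}, with a large $M$, to minimizers with traces $f$ and $f'$. This gives sequences $v_k\to f$ and $v_k'\to f'$. We first pass to integer values. For $s\in(0,1)$ put $\kappa_s(y)=\lfloor y/b+s\rfloor$ and
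\[
\alpha_k=\kappa_s(v_k),\quad\alpha=\kappa_s(f),\qquad\beta_k=\kappa_s(v'_k),\quad\beta=\kappa_s(f').
\]
Then $\alpha>\beta$ on $A$ and $\alpha<\beta$ off $A$. Let
\[
E_k=\{\alpha_{k+1}\notin[\alpha_k,\alpha]\}\cup\{\beta_{k+1}\notin[\beta_k,\beta]\}.
\]
For real $y,y',z$, the set of $s$ with $\kappa_s(y')\notin[\kappa_s(y),\kappa_s(z)]$ has measure at most $\dist(y',[y,z])/b$. So \eqref{mono} gives $\int_0^1\mu(E_k)\,ds\le2\eps_k/b$, and $\sum_k2^{k^2/2}\mu(E_k)<\infty$ for almost every $s$. Fix such an $s$ for which, in addition, $f/b+s$ and $f'/b+s$ are almost nowhere integers.

Then $\alpha_k\to\alpha$ and $\beta_k\to\beta$ in measure. Moreover $\mu(Z_k)$ is negligible, where $Z_k=\bigcup_{j\ge k}E_j$. At almost every point outside $Z_k$, the integer sequences $(\alpha_j)_{j\ge k}$ and $(\beta_j)_{j\ge k}$ are monotone and eventually equal to $\alpha$ and $\beta$.

For an integer $l$ define
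\[
X_k(l)=\{\alpha_k<\alpha_{k+1}=l\ge\beta_{k+1}\},\qquad X'_k(l)=\{\beta_k<\beta_{k+1}=l\ge\alpha_{k+1}\}.
\]
We claim that $\mu(X_k(l))$ and $\mu(X'_k(l))$ are negligible for each $l$. As $|v_k|,|v_k'|\le M$, these sets are empty for $l$ outside a fixed finite range. We may therefore use downward induction on $l$.

At almost every point of $X_k(l)\setminus(A\cup Z_k)$ we have
\[
\beta>\alpha\ge l\ge\beta_{k+1},\qquad\alpha_j\le\alpha\quad(j\ge k).
\]
Hence $\beta_j<\beta_{j+1}=\beta$ for some $j>k$, and the point lies in $X_j'(l')$ with $l'=\beta>l$. Since $X_k(l)$ is a union of cells of $\mathcal P_{k+1}$, \eqref{thick} gives
\[
4^{-k-2}\mu(X_k(l))\le\mu(X_k(l)\setminus A)\le\mu(Z_k)+\sum_{l'>l}\sum_{j>k}\mu(X'_j(l')).
\]
The right side is negligible by the induction hypothesis. Exchanging $\alpha$ with $\beta$, and $A$ with its complement, gives the same conclusion for $X_k'(l)$. This proves the claim.

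The same argument applies to $-\alpha$, $-\beta$ and $\dO\setminus A$. Thus the sets
\[
\{\alpha_k>\alpha_{k+1}=l\le\beta_{k+1}\},\qquad\{\beta_k>\beta_{k+1}=l\le\alpha_{k+1}\}
\]
also have negligible measure. Put $A_k=\{\alpha_k>\beta_k\}$. Every point of $A_k\triangle A_{k+1}$ belongs to one of the four sets just considered, for some $l$. So $\mu(A_k\triangle A_{k+1})$ is negligible. Since $\mu(A_k\triangle A)\to0$, the sequence $\mu(A_k\triangle A)$ is negligible too. But $A_k$ and its complement are unions of cells of $\mathcal P_k$, so \eqref{thick} gives $\mu(A_k\triangle A)\ge4^{-k-1}\mu(\dO)$. This is a contradiction.
\end{proof}

Theorem~\ref{thm1} follows quickly. The set $\cT$ is invariant under addition of constants, so the distance in \eqref{distance} is at most $|t|/2$. Suppose that $h\in\cT\cap L^\infty$ and $\|h-f-t\chi_A\|_\infty<|t|/2$. Then $h-t/2$ and $f$, in one order or the other, contradict Lemma~\ref{cone}. This proves \eqref{distance}.

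By continuity, \eqref{distance} holds for all $f$ in the closure of $\cT\cap L^\infty$. This closure therefore meets each line parallel to $\chi_A$ at most once. So it has empty interior, and all its translates are null for the uniform measure on the segment from $0$ to $\chi_A$. \hfill$\square$

\section{Proof of Theorem~\ref{thm2}}

We add to the datum a random function that comes close to both $1$ and $-1$ at every scale. Under this perturbation, \eqref{mono} forces suitable truncations of the $v_k$ to converge very fast. The random function itself cannot be approximated that fast from finite lists.

Call $h_0\in L^1$ \emph{stably unattained} if for each $\eps>0$ there is $\delta>0$ such that
\[
\mu(\{|Tu-h|\le\delta\})<\eps\quad\text{whenever }\|h-h_0\|_\infty\le\delta\text{ and }u\in\cS(h).
\]

\begin{lemma}\label{random}
There is a jointly measurable random function $g:\dO\to(-1,1)$ such that, for each $f\in L^1$, the datum $f+g$ is almost surely stably unattained.
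\end{lemma}

\begin{proof}
Partition $[0,1]$ into Borel sets $D_m$, $m\in\mathbb Z$, each meeting every subinterval in positive measure. To do so, choose disjoint fat Cantor sets $K_{m,I}\subset I$ for all $m$ and all rational intervals $I$, put $K_{m,I}$ in $D_m$, and add the remaining points to $D_0$. Define $G(s)=\tanh(m+s)$ for $s\in D_m$.

There is $\eta_k\in(0,1)$ such that each of the sets $\{G>1-2^{-k}\}$ and $\{G<-1+2^{-k}\}$ fills at least a proportion $\eta_k$ of every dyadic interval of length $2^{-k}$. The level sets of $G$ are null. Hence there is a decreasing sequence $a_k\in(0,2^{-k}]$ with
\[
|\{s:|G(s)-t|\le3a_k\}|\le4^{-k}\quad\text{for all }t\in\R .
\]
Let $V_k$ be the sets given by Lemma~\ref{key} for $\eps_k=2^{-k}\eta_ka_k$. Choose finite Borel partitions $\mathcal Q_k$ of $\dO$, each refining the previous one, such that
\begin{equation}\label{mesh}
\mu(\dO)\max_{Q\in\mathcal Q_{k+1}}\mu(Q)\le\frac{2^{-k}\eps_k^2}{k\,\#V_k\,\#V_{k+1}} .
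\end{equation}
Toss an independent fair coin for each pair $(k,Q)$ with $Q\in\mathcal Q_k$. For $x\in Q$, let $\omega_k(x)\in\{0,1\}$ be its outcome. Define
\[
g(x)=G\Big(\sum_{k\ge1}2^{-k}\omega_k(x)\Big).
\]

Condition on $\omega_1,\dots,\omega_k$, and write $\mathbb E_k$ for the conditional expectation. For each $x$, the argument of $G$ is then uniform on a dyadic interval of length $2^{-k}$. The restrictions of $g$ to the cells of $\mathcal Q_{k+1}$ are conditionally independent. So if $\Psi:\dO\times\R\to[0,2]$ is Borel, the variable $Y=\int\Psi(x,g(x))\,d\mu$ has conditional variance at most $\sum_{Q\in\mathcal Q_{k+1}}\mu(Q)^2$. Chebyshev's inequality and \eqref{mesh} give
\begin{equation}\label{cheb}
\mathbb P\big(|Y-\mathbb E_kY|>\eps_k\big)\le\frac{2^{-k}}{k\,\#V_k\,\#V_{k+1}} .
\end{equation}

Fix a Borel function $f\in L^1$, and write $\pi_Mv=\tau_{1-1/M}(v-f)$. Apply \eqref{cheb} to the left sides of the next two inequalities. By the Borel--Cantelli lemma, almost surely the following hold for all large $k$, all integers $2\le M\le k$, and all $v\in V_k$, $v'\in V_{k+1}$, where $\Delta=\pi_Mv'-\pi_Mv$:
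\begin{gather}
\int_{\{g<-1+2^{-k}\}}\Delta^+\,d\mu+\int_{\{g>1-2^{-k}\}}\Delta^-\,d\mu\ge\eta_k\|\Delta\|_1-\eps_k,\label{mix}\\
\mu(\{|g-\pi_Mv|\le3a_k\})\le2^{-k}\mu(\dO)+\eps_k .\label{anti}
\end{gather}
Fix such an outcome $g$.

By (R1), every large integer $M$ satisfies $|Du|(\Omega)\le M$ for all $u\in\cS(h)$ with $\|h-f-g\|_\infty\le1$. Fix such an $M\ge2$ and put $b=1-1/M$. Take $k\ge M$ so large that \eqref{mix} and \eqref{anti} hold from $k$ on. Let $\|h-f-g\|_\infty\le a_k$ and $u\in\cS(h)$, and let $(v_j)$ be given by Lemma~\ref{key}.

Let $j\ge k$. Where $g<-1+2^{-j}$, we have $h-f\le-1+2^{1-k}\le-b$, and so
\[
\dist(v_{j+1},[v_j,h])\ge\big(v_{j+1}-\max(v_j,f-b)\big)^+\ge(\pi_Mv_{j+1}-\pi_Mv_j)^+ .
\]
Symmetrically, this distance is at least $(\pi_Mv_{j+1}-\pi_Mv_j)^-$ where $g>1-2^{-j}$. Therefore \eqref{mono} and \eqref{mix} give
\[
\|\pi_Mv_{j+1}-\pi_Mv_j\|_1\le2\eps_j/\eta_j=2^{1-j}a_j .
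\]
Put $y=\pi_M(\tau_M(Tu))$, which is the limit of $\pi_Mv_j$. Summing over $j\ge k$ gives $\|y-\pi_Mv_k\|_1\le2^{2-k}a_k$, and hence
\begin{equation}\label{fast}
\mu(\{|y-\pi_Mv_k|>a_k\})\le2^{2-k}.
\end{equation}

Consider a point where $|Tu-h|\le a_k$, $|f|\le M-2$ and $|g|\le b$. There $|Tu-f-g|\le2a_k$, so $|Tu|\le M$ and $|y-g|\le2a_k$. Such a point lies in the set in \eqref{fast}, or in the set in \eqref{anti} with $v=v_k$. Consequently
\[
\mu(\{|Tu-h|\le a_k\})\le\mu(\{|f|>M-2\})+\mu(\{|g|>1-\tfrac1M\})+2^{-k}(\mu(\dO)+5).
\]
The right side does not depend on $h$ or $u$. It is less than any given $\eps$ if first $M$ and then $k$ are chosen large. We may then take $\delta=a_k$.
\end{proof}

Let $p<\infty$. Since $L^p$ is separable and $g$ is bounded and jointly measurable, the law of $g$ is a Radon probability measure on $L^p$. By Lemma~\ref{borel} in the Appendix, there is a Borel set $N\subset L^1$ that contains $L^1\setminus\mathcal N$ and contains no stably unattained datum. By Lemma~\ref{random}, $\mathbb P(f+g\in N)=0$ for every $f\in L^p$. Thus $L^p\setminus\mathcal N$ is Haar null.

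Now let $f\in L^\infty$ and $t>0$. Apply Lemma~\ref{random} to the integrand $F(x,t\xi)/t$ and the function $f/t$, and multiply data and minimizers by $t$. This produces a datum that is stably unattained for $F$ and is within $t$ of $f$ in $L^\infty$. Such data are therefore dense in $L^\infty$. For every $m\geq1$, each of them is an interior point of
\[
\{h\in L^\infty:\ \mu(\{Tu=h\})<1/m\text{ for all }u\in\cS(h)\}.
\]
So these sets have dense interiors. Their intersection is $\mathcal N\cap L^\infty$, which completes the proof. \hfill$\square$

\section{Proof of Theorem~\ref{thm3}}

In this section $F=|\xi|$ and $\dO$ is smooth. We use the classical reduction to level sets \cite{BDG}, in the form
\begin{equation}\label{levels}
u\in\cS(f)\quad\Longrightarrow\quad\chi_{\{u>t\}}\in\cS(\chi_{\{f>t\}})\quad\text{for all }t\in\R .
\end{equation}
To see this, let $\psi_j(s)=\min((s-t)^+,1/j)$. By \eqref{split} and subadditivity, $\psi_j(u)\in\cS(\psi_j(f))$. Multiply by $j$ and use (R3). Note also that $T\chi_{\{u>t\}}=\chi_{\{Tu>t\}}$ whenever $\mu(\{Tu=t\})=0$, which excludes only countably many $t$.

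Assume first that \eqref{curv} holds. The next lemma adapts the barrier argument of \cite{SWZ}.

\begin{lemma}\label{attain}
Let $H\ge0$ and $f\in C(\dO)$. Suppose that, for every $t$, each component of $\{f>t\}$ and of $\{f<t\}$ meets $\{H>0\}$. Then $Tu=f$ for all $u\in\cS(f)$.
\end{lemma}

\begin{proof}
We use the strong maximum principle of Solomon and White \cite{SW}, as stated in \cite[Theorem 4]{W}. Let $\mathcal M$ be a smooth Riemannian manifold, not necessarily complete, with connected mean convex boundary. Let $V$ be a codimension one varifold in $\mathcal M$. Suppose that $\delta V(X)\ge0$ for every compactly supported $C^1$ field $X$ whose inward normal component on $\partial\mathcal M$ is non-negative. If the support of $V$ meets $\partial\mathcal M$, then the mean curvature of $\partial\mathcal M$ vanishes identically.

Take $t$ with $\mu(\{Tu=t\})=0$. Let $\Gamma$ be a component of $\{f>t\}$, and put $\mathcal M=\Omega\cup\Gamma$ and $E=\{u\le t\}$. By \eqref{levels}, $\chi_E\in\cS(\chi_{\{f\le t\}})$, and this datum vanishes on $\Gamma$. So $E$ minimizes perimeter in $\R^n$ among the subsets of $\Omega$ that agree with $E$ outside a compact subset of $\mathcal M$. The forward flow of a field $X$ as above produces such subsets. Hence the maximum principle applies to the varifold of $\partial^*E\cap\mathcal M$, where $\partial^*E$ is the reduced boundary in $\R^n$.

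As $H\not\equiv0$ on $\Gamma$, the support of this varifold misses $\Gamma$. Thus $T\chi_E=0$, that is $Tu>t$, almost everywhere on $\Gamma$. Letting $\Gamma$ vary, and $t$ run through a countable dense set, gives $Tu\ge f$. The same argument for $-u$ and $-f$ gives $Tu\le f$.
\end{proof}

The functions covered by Lemma~\ref{attain} are dense in $L^p$. If $n=2$, then $\{H>0\}$ is dense in $\dO$ by \eqref{curv}, so every continuous function is covered.

If $n\ge3$, it suffices to approximate a Morse function $f_0$. Each component of $\dO$ meets $\{H>0\}$, because $\R^n$ contains no closed minimal hypersurface. In each component, choose a connected open set of arbitrarily small measure that meets $\{H>0\}$ and contains the finitely many critical points of $f_0$ on that component. A thin neighborhood of finitely many arcs will do. These sets are connected manifolds of dimension at least two. So there is a diffeomorphism $\Theta$ of $\dO$, supported in their union, that moves all critical points into $\{H>0\}$. The function $f=f_0\circ\Theta^{-1}$ is as close to $f_0$ in $L^p$ as we wish. Each component of $\{f>t\}$ or $\{f<t\}$ contains a local extremum of $f$, and hence meets $\{H>0\}$.

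Next define
\[
e(f)=\sup_{u\in\cS(f)}\|Tu-f\|_1=\min J_f-\inf_{u\in\cS(f)}|Du|(\Omega).
\]
By (R3) and the lower semicontinuity of total variation, $e$ is upper semicontinuous on $L^1$. So $\{e=0\}\cap L^p$ is a $G_\delta$ subset of $L^p$. It is contained in $\cT$, and we have just shown that it is dense. This proves the first assertion.

Now assume that \eqref{curv} fails. Let $S_\rho$ be the boundary balls of Lemma~\ref{concave} in the Appendix, with $\rho$ small. Given $f_0\in L^\infty$, let $f=\|f_0\|_\infty+1$ on $S_\rho$ and $f=f_0$ elsewhere. Such functions $f$ are dense in $L^p$. It therefore suffices to show that $f$ is not in the $L^1$ closure of $\cT$.

Suppose that $f_j\to f$ in $L^1$, with $u_j\in\cS(f_j)$ and $Tu_j=f_j$. Choose $t$ strictly between $\|f_0\|_\infty$ and $\|f_0\|_\infty+1$ such that $\mu(\{f_j=t\})=0$ for all $j$. By \eqref{levels}, the functions $\chi_{\{u_j>t\}}$ are of least gradient. Their traces $\chi_{\{f_j>t\}}$ converge in $L^1$ to $\chi_{S_\rho}$, which contradicts Lemma~\ref{concave}. \hfill$\square$

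\section{Appendix: Three Lemmas}

The first lemma is a variant of the sharp trace inequality of Anzellotti and Giaquinta \cite{AG}. The $L^\infty$ term lets us keep the leading constant equal to one on every Lipschitz domain.

\begin{lemma}\label{traceineq}
For $\delta,\rho>0$ there is a constant $C(\delta,\rho)$ such that every bounded $w\in BV(\Omega)$ satisfies
\[
\cB(Tw)\le\varphi(Dw)(\Omega_\rho)+\delta\|w\|_{L^\infty(\Omega)}+C(\delta,\rho)\|w\|_{L^1(\Omega)} .
\]
\end{lemma}

\begin{proof}
Let $\eta\in(0,1)$. By Lusin's theorem there is a compact set $K\subset\dO$ such that $\nu|_K$ is continuous and $\mu(\dO\setminus K)<\eta$. For $y\in K$, convexity gives a vector $z_y$ with $z_y\cdot\xi\le\varphi(y,\xi)$ for all $\xi$, and with equality for $\xi=\nu(y)$. Note that $|z_y|\le\Lambda$. For $x$ in a small ball about $y$, of radius less than $\rho$, we have
\begin{align*}
(1-\eta)z_y\cdot\xi&\le\varphi(x,\xi)&&(x\in\overline\Omega,\ \xi\in\R^n),\\
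(1-\eta)z_y\cdot\nu(x)&\ge\varphi(x,\nu(x))-2\Lambda\eta&&(x\in K).
\end{align*}
Cover $K$ by finitely many such balls, with centers $y_i$. Take smooth functions $\theta_i\ge0$ supported in them, with $\sum\theta_i\le1$ everywhere and $\sum\theta_i=1$ on $K$. The field $X=(1-\eta)\sum\theta_iz_{y_i}$ vanishes on $\Omega\setminus\Omega_\rho$ and satisfies $X(x)\cdot\xi\le\varphi(x,\xi)$. If $\eta$ is small, then
\[
\int_{\dO}\big(\varphi(x,\nu)-X\cdot\nu\big)\,d\mu\le2\Lambda\eta(\mu(\dO)+1)\le\delta/2 .
\]
The Gauss--Green formula now gives
\begin{align*}
\cB(Tw^+)&\le\int_\Omega X\cdot dDw^++\int_\Omega w^+\dv X\,dx+\frac\delta2\|w\|_{L^\infty(\Omega)}\\
&\le\varphi(Dw^+)(\Omega_\rho)+\|\dv X\|_\infty\|w\|_{L^1(\Omega)}+\frac\delta2\|w\|_{L^\infty(\Omega)}.
\end{align*}
Apply the same argument to $w^-$ and the integrand $\varphi(x,-\xi)$. Adding the two inequalities and using \eqref{split} proves the lemma.
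\end{proof}

\begin{lemma}\label{borel}
There is a Borel set $N\subset L^1$ that contains $L^1\setminus\mathcal N$ and contains no stably unattained datum.
\end{lemma}

\begin{proof}
Let $N_{m,j}$ be the set of $h$ such that $\mu(\{|Tu-h|<1/j\})>1/m$ for some $u\in\cS(h)$. Then $N=\bigcup_m\bigcap_jN_{m,j}$ contains $L^1\setminus\mathcal N$ and no stably unattained datum. We show that each $N_{m,j}$ is an $F_\sigma$ set.

If $U\subset L^1$ is the open ball with center $v$ and radius $r$, then
\[
T^{-1}(U)=\bigcup_{q\in\mathbb Q}\Big(\{w:|Dw|(\Omega)+\|Tw-v\|_1\le q\}\cap\{w:|Dw|(\Omega)>q-r\}\Big).
\]
In each term the first set is compact in $L^1(\Omega)$, by (R1) for $F=|\xi|$, and the second is relatively open. So $T^{-1}(U)$ is $\sigma$-compact in $L^1(\Omega)$.

By Fatou's lemma, the pairs $(h,v)$ with $\mu(\{|v-h|<1/j\})>1/m$ form an open subset of $L^1\times L^1$. This set is a countable union of products $P\times U$, with $P$ a closed ball and $U$ an open ball. Hence $N_{m,j}$ is a countable union of sets $\{h\in P:\cS(h)\cap K\ne\varnothing\}$ with $K$ compact in $L^1(\Omega)$. These sets are closed by (R3).
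\end{proof}

\begin{lemma}\label{concave}
Let $\dO$ be smooth and suppose that \eqref{curv} fails. Then there is $x_0\in\dO$ with the following property. For all small $\rho>0$, the characteristic function of $S_\rho=\dO\cap B_\rho(x_0)$ is not an $L^1$ limit of traces of characteristic functions of least gradient.
\end{lemma}

\begin{proof}
Let $\chi_E$ be of least gradient, with trace $\chi_S$. Put $s=\mu(S)$ and $\Sigma=\partial^*E\cap\Omega$. By (R2) we may compare $\chi_E$ with $0$ in the relaxed problem, which gives $\mathcal H^{n-1}(\Sigma)\le s$. So $E$ has perimeter at most $2s$ in $\R^n$, and the isoperimetric inequality gives $|E|\le Cs^{n/(n-1)}$.

Suppose first that $n=2$ and $\dO$ contains a segment. Choose $x_0$ and $r$ such that $\Omega\cap B_{2r}(x_0)$ is a half disk. The interior boundary of a planar perimeter minimizer consists of open segments with endpoints on $\dO$. If $s<r$, none of them meets $B_r(x_0)$, since both of its endpoints would then lie on the diameter of the half disk. So $\chi_S$ is almost everywhere constant on $S_r$. Such functions cannot converge to $\chi_{S_\rho}$ when $\rho<r/2$.

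In the remaining case, $H(x_0)<0$ for some $x_0$, and thus $\Delta d>0$ near $x_0$. Choose a smooth field $Z$ on $\overline\Omega$ with $|Z|\le1$ and $Z=-\nabla d$ near $\dO$. Choose a smooth function $\zeta\ge0$, equal to $1$ near $x_0$, that is supported where $Z=-\nabla d$ and $\Delta d\ge c>0$. Constants below do not depend on $E$, and integrals over $\Sigma$ are with respect to $\mathcal H^{n-1}$.

Let $\mathbf n$ be the inner normal of $E$. The Gauss--Green formula gives $s=\int_E\dv Z\,dx+\int_\Sigma Z\cdot\mathbf n$. Hence
\begin{equation}\label{tilt}
\int_\Sigma|\mathbf n-Z|^2\le2\int_\Sigma(1-Z\cdot\mathbf n)\le2\int_E\dv Z\,dx\le Cs^{n/(n-1)} .
\end{equation}
Put $Y=\zeta\nabla d$. Let $\theta:[0,\infty)\to[0,1]$ be smooth, non-decreasing, and zero near $0$. Since $\Sigma$ is stationary in $\Omega$,
\[
0=\int_\Sigma\dv_\Sigma(\theta(d)Y)=\int_\Sigma\theta(d)\dv_\Sigma Y+\int_\Sigma\theta'(d)\,\zeta\,|\nabla_\Sigma d|^2 .
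\]
Letting $\theta\to1$ on $(0,\infty)$ gives $\int_\Sigma\dv_\Sigma Y\le0$. Now $\dv_\Sigma Y=\dv Y-\mathbf n\cdot(DY)\mathbf n$, and this expression equals $\zeta\Delta d$ when $\mathbf n$ is replaced by $Z$. Therefore $\dv_\Sigma Y\ge c\zeta-C|\mathbf n-Z|$. By \eqref{tilt} and the Cauchy--Schwarz inequality,
\[
\int_\Sigma\zeta\le C\int_\Sigma|\mathbf n-Z|\le Cs^{1+\frac1{2n-2}} .
\]
The Gauss--Green formula for $\zeta Z$ then yields
\[
\int_S\zeta\,d\mu\le C|E|+\int_\Sigma\zeta\le C\mu(S)^{1+\frac1{2n-2}} .
\]
The inequality between the outer terms passes to $L^1$ limits of the functions $\chi_S$. It fails for $S=S_\rho$ when $\rho$ is small, because its left side is then $\mu(S_\rho)$.
\end{proof}

\end{document}
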